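# A short proof that global cohomology is a direct summand of adelic cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be an abelian variety over a global field $k$. F. Gillibert, J. Gillibert, P. Gillibert and G. Ranieri proved that $H^1(k,E[n])$ is a direct summand of $H^1(\mathbf A,E[n])$ when certain groups of locally trivial classes vanish. We give a two-paragraph proof, based on the observation that a class in $H^1(k,E[n])$ has just two obstructions to being divisible by a divisor of $n$. The same argument weakens the hypotheses and gives a converse.

## 1. Introduction

Let $k$ be a global field of any characteristic, $E$ an abelian variety over $k$, and $E^t$ its dual. All cohomology is fppf cohomology. We write $x_v$ for the localisation of a class $x$ at a place $v$, and put

$$
\text{Ш}^i(k,M)=\ker\Big(H^i(k,M)\to\prod_v H^i(k_v,M)\Big).
$$

Let $H^1(\mathbf A,E[n])\subseteq\prod_vH^1(k_v,E[n])$ be the restricted product with respect to the groups $H^1(\mathcal O_v,\mathcal E_v[n])$, where $\mathcal E_v$ is the Néron model. Let

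$$
\beta_n\colon H^1(k,E[n])\to H^1(\mathbf A,E[n])
$$

be the localisation map. Its kernel is $\text{Ш}^1(k,E[n])$.

**Theorem 1** ([GGGR, Theorem 1.1]). *Let $n>1$, and suppose that $\text{Ш}^1(k,E[m])=\text{Ш}^1(k,E^t[m])=0$ for every $m\mid n$. Then $\beta_n$ is injective, and its image is a direct summand of $H^1(\mathbf A,E[n])$.*

The hypothesis holds for 100% of elliptic curves over $k$ [BKLPR, Proposition 6.1 and Remark 6.2]. The theorem therefore settled a conjecture of Bhargava, Kane, Lenstra, Poonen and Rains [BKLPR, Conjecture 6.9].

### The previous proof

The only earlier proof I know is that of [GGGR, §2]. It breaks up $H^1(k,E[n])$ by the Kummer sequence

$$
0\to E(k)/n\to H^1(k,E[n])\to H^1(k,E)[n]\to0 .
$$

It then proves three divisibility statements: for localisation on $E(k)/n$, for localisation on $H^1(k,E)$, and for the Kummer map. The third rests on a separate theorem, the splitting of the Kummer sequence ([BKLPR, Proposition 6.7], [GG]). A diagram lemma with six hypotheses combines these statements to show that the image is a pure subgroup, and hence a direct summand.

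### What is new

Section 2 proves Theorem 1 directly, in full generality. It does not use the Kummer sequence, its splitting, the groups $E(k)$ and $H^1(k,E)$, or the diagram lemma. All of these are replaced by one divisibility criterion with a three-line proof.

Section 3, which is not needed for Theorem 1, draws two further consequences that are not in [GGGR].

- The direct summand property needs the vanishing hypothesis only for prime powers $m=p^j$ with $p^{j+1}\mid n$. In particular, it holds for every elliptic curve when $n$ is cube-free.
- Theorem 1 has a converse. For an elliptic curve, its hypothesis and its conclusion are equivalent.

### Results used

Besides long exact cohomology sequences, the proof uses three classical facts. The previous proof uses all three as well.

- **Isogenies.** For $m\ge1$, multiplication by $m$ on $E$ is finite and faithfully flat, hence surjective as a map of fppf sheaves.
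- **Poitou–Tate duality.** The finite groups $\text{Ш}^2(k,E[m])$ and $\text{Ш}^1(k,E^t[m])$ are dual to each other. See [T, Theorem 3.1] for the part prime to the characteristic, and [GA, Theorem 1.1] for the $p$-part in characteristic $p$. We use this only to restate the hypothesis on $E^t$ as $\text{Ш}^2(k,E[m])=0$.
- **Prüfer's theorem.** An abelian group killed by a positive integer is a direct sum of cyclic groups [F, §17].

## 2. Proof of Theorem 1

Let $m\mid n$, and consider the maps

$$
E[n]\xrightarrow{\ \iota\ }E[mn]\xrightarrow{\ \pi\ }E[n]\xrightarrow{\ \rho\ }E[m].
$$

Here $\iota$ is the inclusion, $\pi$ is multiplication by $m$, and $\rho$ is multiplication by $n/m$. We use the same letters for the induced maps on cohomology. Since multiplication by $m$ and by $n$ are surjective on $E$, we have exact sequences

$$
0\to E[m]\to E[mn]\xrightarrow{\ \pi\ }E[n]\to0, \tag{1}
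$$

$$
0\to E[n]\xrightarrow{\ \iota\ }E[mn]\xrightarrow{\ \rho\pi\ }E[m]\to0. \tag{2}
$$

For any field $K\supseteq k$, let $\partial\colon H^1(K,E[n])\to H^2(K,E[m])$ be the connecting map of (1). Both $\rho$ and $\partial$ commute with extension of $K$.

**Lemma 2.** *A class $x\in H^1(K,E[n])$ lies in $mH^1(K,E[n])$ if and only if $\rho x=0$ and $\partial x=0$.*

*Proof.* The conditions are necessary because $m$ kills $H^i(K,E[m])$. Conversely, if $\partial x=0$, then $x=\pi y$ for some $y\in H^1(K,E[mn])$, by (1). If also $\rho x=0$, then $\rho\pi y=0$, so $y=\iota z$ for some $z\in H^1(K,E[n])$, by (2). Hence $x=\pi\iota z=mz$. ∎

*Proof of Theorem 1.* Injectivity is part of the hypothesis. Put $B=H^1(\mathbf A,E[n])$ and $C=B/\operatorname{im}\beta_n$. These groups are killed by $n$, so $C$ is a direct sum of cyclic groups. To construct a section of $B\to C$, it suffices to lift a generator $c$ of each summand, say of order $m\mid n$, to an element of $B$ killed by $m$.

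Take any lift $t=(t_v)$ of $c$, and write $mt=\beta_n(x)$. Then $x_v=mt_v$ for every $v$, so Lemma 2 over the fields $k_v$ gives

$$
\rho x\in\text{Ш}^1(k,E[m]),\qquad \partial x\in\text{Ш}^2(k,E[m]).
$$

Both groups vanish, by the hypothesis and duality. Lemma 2 over $k$ now gives $x=mz$ with $z\in H^1(k,E[n])$. Then $t-\beta_n(z)$ is a lift of $c$ killed by $m$. ∎

**Credit for the ideas.** Lifting cyclic generators is the standard way to split off a pure subgroup [F, §28], and it also underlies [GG] and [GGGR]. Obstructing divisibility by a locally trivial class is classical for $E(k)$ and $H^1(k,E)$; see [Cr, §2] and [CV, §2]. The sequences (1) and (2) are standard, and Lemma 2 is an elementary Bockstein computation. The simplification comes from applying the obstruction argument to $H^1(k,E[n])$ itself, with two obstructions at once.

## 3. Two complements

### Weaker hypotheses

**Theorem 3.** *Suppose that $\text{Ш}^1(k,E[p^j])=\text{Ш}^1(k,E^t[p^j])=0$ whenever $p$ is prime, $j\geq 1$ and $p^{j+1}\mid n$. Then the image of $\beta_n$ is a direct summand of $H^1(\mathbf A,E[n])$.*

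*Proof.* Decompose $C$ into cyclic groups of prime power order. Given a generator $c$ of order $m=p^j$, choose its lift $t$ in the $p$-primary part of $B$. If $p^{j+1}\nmid n$, then already $mt=0$, because $nB=0$. Otherwise, correct $t$ as in Section 2. That step uses the vanishing hypothesis only for this $m$, and does not use injectivity of $\beta_n$. ∎

**Corollary 4.** *For every elliptic curve $E$ over a global field and every cube-free $n$, the image of $\beta_n$ is a direct summand of $H^1(\mathbf A,E[n])$.*

*Proof.* Only $j=1$ occurs in Theorem 3, and $E^t\cong E$. It is known that $\text{Ш}^1(k,E[p])=0$ for every elliptic curve over a global field and every prime $p$. This goes back to Tate for number fields; see [PR, Proposition 3.3] for the general case. ∎

The corollary includes cases outside Theorem 1, since $\text{Ш}^1(\mathbb Q,E[4])$ and $\text{Ш}^1(\mathbb Q,E[9])$ can be nonzero [Cr]. In [GGGR, Theorem 1.4], elliptic curves over number fields are constructed for which the image of $\beta_{p^3}$ is not a direct summand. Corollary 4 shows that the exponent $3$ there is the least possible.

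### A converse

**Theorem 5.** *Suppose that $\beta_n$ is injective, that its image is a direct summand of $H^1(\mathbf A,E[n])$, and that $\text{Ш}^1(k,E^t[n])=0$. Then*

$$
\text{Ш}^1(k,E[m])=\text{Ш}^1(k,E^t[m])=0\quad\text{for every }m\mid n.
$$

*In particular, if $E\cong E^t$, the hypothesis and the conclusion of Theorem 1 are equivalent.*

*Proof.* By duality, $\text{Ш}^2(k,E[n])=0$. Fix $m\mid n$, and let $a\in\text{Ш}^1(k,E[m])$ and $b\in\text{Ш}^2(k,E[m])$. By duality again, it suffices to show that $a=0$ and $b=0$.

*Step 1: there is $x\in H^1(k,E[n])$ with $\rho x=a$ and $\partial x=b$.*

The inclusion $E[m]\subseteq E[mn]$ factors through $E[n]$, and $\text{Ш}^2(k,E[n])=0$. So $b$ maps to zero in $H^2(k,E[mn])$. By (1), $b=\partial x'$ for some $x'\in H^1(k,E[n])$.

For each $v$ we have $\partial x'_v=0$, so $x'_v$ lies in the image of $\pi$. Hence $(\rho x'-a)_v=\rho x'_v$ lies in the image of $\rho\pi$. The connecting map of (2) therefore sends $\rho x'-a$ into $\text{Ш}^2(k,E[n])=0$. Thus $\rho x'-a=\rho\pi y$ for some $y\in H^1(k,E[mn])$. Take $x=x'-\pi y$.

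*Step 2: $\beta_n(x)$ is divisible by $m$ in $H^1(\mathbf A,E[n])$.*

Since $a$ and $b$ are locally trivial, Lemma 2 gives $x_v=mt_v$ for every $v$. We must check that $t_v$ can be chosen in $H^1(\mathcal O_v,\mathcal E_v[n])$ for almost all $v$.

For almost all $v$, the variety $E$ has good reduction and $x_v\in H^1(\mathcal O_v,\mathcal E_v[n])$. At such a place, $\mathcal E_v(\mathcal O_v)=E(k_v)$, and $H^1(\mathcal O_v,\mathcal E_v)=0$ by Lang's theorem and Hensel's lemma. So $H^1(\mathcal O_v,\mathcal E_v[n])$ is the image of the Kummer map $\kappa_n\colon E(k_v)\to H^1(k_v,E[n])$. Write $x_v=\kappa_n(P)$. Then

$$
\kappa_m(P)=\rho\kappa_n(P)=a_v=0,
$$

so $P=mQ$ with $Q\in E(k_v)$. Take $t_v=\kappa_n(Q)$.

*Step 3: conclusion.*

By assumption, $\beta_n$ has a left inverse that is a homomorphism. Applying it to $\beta_n(x)$ shows that $x$ is divisible by $m$. By Lemma 2, $a=\rho x=0$ and $b=\partial x=0$. ∎
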